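\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\pf}[1]{\noindent\textsc{Proof of Lemma #1:}\ }
\newcommand{\done}[1]{\par\hfill$\square$ #1\par\medskip}
\renewcommand{\thesection}{\S\arabic{section}}

\title{Patterns of Degrees of Supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(\kappa)$ be the least cardinal $\lambda$ such that $\kappa$ is not $\lambda$ supercompact, with $d(\kappa)=\infty$ for supercompact $\kappa$. We prove an analogue of Easton's theorem for $d$. Assume GCH, and let $F$ be any function on the class of supercompact cardinals which obeys the two classical restrictions on $d$. Then in a cofinality preserving extension, each of these cardinals $\kappa$ is strongly compact and has $d(\kappa)=F(\kappa)$. The value $F(\kappa)$ may be a successor, inaccessible, or singular cardinal. It need not be definable from $\kappa$, and it may lie beyond other strongly compact cardinals. No assumption is made on the limit points of the class. This extends Apter's theorem on patterns of compact cardinals and its improvement by Apter and Hamkins.
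\end{abstract}

\section{Introduction and Preliminaries}

Menas [Me] showed that a strongly compact cardinal can fail to be supercompact, and Magidor [Ma76] showed that the first strongly compact cardinal can be the first measurable cardinal. Apter [A97] considered all strongly compact cardinals at once. Starting with the least inaccessible limit $\Omega$ of measurable limits of supercompact cardinals and any $f:\Omega\to2$, he built a model of height $\Omega$ whose $\alpha^{\rm th}$ strongly compact cardinal is supercompact just in case $f(\alpha)=1$. Apter and Hamkins [AH] lowered the hypothesis to a proper class of supercompact cardinals. They showed that the members of any class of supercompact cardinals of finite Cantor--Bendixson rank can be made non-supercompact and kept strongly compact, while the other supercompact cardinals are preserved.

These theorems decide whether each cardinal is supercompact. A finer problem is to decide how supercompact it is. Write $d(\kappa)$ for the least cardinal $\lambda\ge\kappa$ such that $\kappa$ is not $\lambda$ supercompact, and put $d(\kappa)=\infty$ if there is none. Strongly compact cardinals with a limited, nontrivial amount of supercompactness are produced in [A80], [A95], [AG], and Section 3 of [A97], where the amount is given by a description such as $\kappa^+$. Hamkins and Shelah [HS] can cut off supercompactness at a level which has no such description (see also [C]), but their forcing destroys strong compactness too.

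We determine exactly which functions can be realized as $d$ while strong compactness is preserved.

\begin{theorem}
Let $V\models$ ZFC $+$ GCH, let $K$ be the class of supercompact cardinals, and let $F:K\to{\rm Card}\cup\{\infty\}$. There is a cofinality preserving forcing extension in which every $\kappa\in K$ is strongly compact and $d(\kappa)=F(\kappa)$ if and only if the following hold for all $\kappa,\mu\in K$.
\begin{itemize}
\item[\rm(F1)] $F(\kappa)>\kappa$, and $F(\kappa)$ is not the successor of a cardinal of cofinality less than $\kappa$.
\item[\rm(F2)] If $\kappa<\mu\le F(\kappa)$, then $F(\mu)\le F(\kappa)$.
\end{itemize}
The extension can be taken to satisfy GCH and to have no new measurable, strongly compact, or supercompact cardinals.
\end{theorem}

In terms of indices, as in [A97], this gives the following.

\begin{theorem}
Let $V\models$ ZFC $+$ ``The supercompact cardinals form a proper class with no inaccessible limit point'', and let $g:{\rm Ord}\to{\rm Ord}\cup\{\infty\}$ satisfy $g(\alpha)>\alpha$ for all $\alpha$. The following are equivalent.
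\begin{itemize}
\item[\rm(a)] Whenever $\alpha<\beta<g(\alpha)$, we have $g(\beta)\le g(\alpha)$.
\item[\rm(b)] In some forcing extension, the strongly compact cardinals have an increasing enumeration $\langle\kappa_\alpha:\alpha\in{\rm Ord}\rangle$, and for $\alpha\le\beta$, $\kappa_\alpha$ is $\kappa_\beta$ supercompact iff $\beta<g(\alpha)$.
\end{itemize}
\end{theorem}

Here are some special cases.
\begin{enumerate}
\item Taking $g(\alpha)=\alpha+1$ when $f(\alpha)=0$ and $g(\alpha)=\infty$ when $f(\alpha)=1$ gives the patterns of [A97]. Taking $F(\kappa)\in\{\kappa^+,\infty\}$ gives those of [AH], with no bound on the Cantor--Bendixson rank.
\item Assume GCH, let $\kappa$ be supercompact, and let $\lambda$ be any cardinal with $\cof(\lambda)\ge\kappa$. In a cofinality preserving extension, $\kappa$ is strongly compact and $\lambda$ supercompact, but not $\lambda^+$ supercompact.
\item Relative to a proper class of supercompact cardinals, there can be a proper class of strongly compact cardinals, none supercompact, each of which is supercompact past infinitely many larger strongly compact cardinals.
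\end{enumerate}

Sections 1 and 2 prove the two theorems. Section 3 derives the last two corollaries and says what is left open.

We write $q\ge p$ when $q$ is stronger than $p$. A partial ordering is \emph{$\prec\nu$-strategically closed} if player II, moving at even and limit stages, has a strategy for continuing an increasing sequence through all stages below $\nu$. An \emph{Easton set} is a set of regular cardinals which is bounded below every inaccessible cardinal. A set of ordinals is \emph{$\omega$-closed} if it contains the supremum of each of its nonempty countable subsets. Classes may be definable from parameters, or may be the classes of a model of G\"odel--Bernays set theory. We use the following known results.

\medskip\noindent\textbf{Fact 1} (the argument of [Ma71]). If $\kappa<\mu\le\lambda$, $\kappa$ is ${<}\mu$ supercompact, and $\mu$ is $\lambda$ supercompact, then $\kappa$ is $\lambda$ supercompact.

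\medskip\noindent\textbf{Fact 2} ([SRK]). If $\kappa$ is $\lambda$ supercompact, then $\kappa$ is $\lambda^{<\kappa}$ supercompact.

\medskip\noindent\textbf{Fact 3} (Ketonen [Ke]). A regular $\kappa>\omega$ is strongly compact iff every regular $\lambda\ge\kappa$ carries a uniform $\kappa$-complete ultrafilter.

\medskip\noindent\textbf{Fact 4} (Hamkins' Gap Forcing Theorem [H]). Let $\overline V$ come from $V_0$ by adding a Cohen real and then forcing with a $\prec\omega_2$-strategically closed set partial ordering. Let $j:\overline V\to N$ be the ultrapower by a nonprincipal countably complete ultrafilter in $\overline V$, and let $M_0=j(V_0)$. Then $M_0=V_0\cap N$, and $j\rest A\in V_0$ for every $A\in V_0$. In particular, a cardinal which is $\lambda$ supercompact in $\overline V$ is $\lambda$ supercompact in $V_0$.

\medskip\noindent\textbf{Fact 5} (Apter [A98]; see Section 2 of [A97]). Without changing the class of supercompact cardinals, one can force that GCH holds and that every strongly compact cardinal is supercompact or a measurable limit of supercompact cardinals.

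\medskip
Several ideas in the proof are borrowed. We anticipate forcing by a class version of Laver's function [L], as in [A98]. We preserve strong compactness by Magidor's method, presented in [AC] and [AH], which combines term forcing with the composition of a supercompactness embedding and a normal ultrapower. Our markers are modeled on the forcing which adds a non-reflecting stationary set, and on Solovay's way of recovering $j''\rho$ from a partition of $\rho$. What we add is a marker whose effect on supercompactness is cancelled by a small forcing below it. This is what allows $F(\kappa)$ to lie above other strongly compact cardinals.

\section{The Proof of Theorem 1}

Facts 2 and 1, applied in the extension, show that (F1) and (F2) are necessary. Assume now that they hold. Note that no value of $F$ is then in $K$.

We may assume global choice, which can be forced without adding sets. Call this model $V_0$, and from now on let $V=V_0[c]$, where $c$ is a Cohen real. By [LS], our hypotheses are still true in $V$. We first describe a family of partial orderings, and then use $F$ to select one of them.

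A \emph{tag at $\rho$} is a pair $t=\langle\tau,s\rangle$, where $\tau\le\rho$ and $s$ is a set of ordinals with maximum $\rho$. For $x\subseteq\rho$, the collapse
\[
t^x=\bigl\langle\ot(x\cap\tau),\ \{\ot(x\cap\beta):\beta\in s\cap(x\cup\{\rho\})\}\bigr\rangle
\]
is a tag at $\ot(x)$. If $j$ is elementary, then $j(t)^{j''\rho}=t$. A set of tags is \emph{complete} if, for some nonempty set $Z$ of ordinals, it contains $\langle\ot(Z),Z\cap(\rho+1)\rangle$ for cofinally many $\rho\in Z$.

A \emph{scheme} is a function $a$ on a set or class of regular cardinals, each of which is of one of two kinds.
\begin{itemize}
\item A \emph{marker} $\rho$ has $a(\rho)=\langle\eta,t,A\rangle$. Here $\eta<\rho$ is an inaccessible cardinal called its \emph{label}, $t$ is a tag at $\rho$, and $A\subseteq V_\eta$ is its set of \emph{exceptions}.
\item An \emph{obstruction} $\zeta$ has $a(\zeta)=e$. Here $e>\zeta$ is regular, and $\zeta$ is $\nu$ supercompact for every regular $\nu\in[\zeta,e)$. The interval $(\zeta,e]$ is its \emph{shadow}.
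\end{itemize}
Any two shadows must be disjoint or nested. A cardinal is \emph{shadowed} if it lies in some shadow, and \emph{exposed} otherwise.

Let $\rho$ be a marker with $a(\rho)=\langle\eta,t,A\rangle$. A set $x\subseteq\rho$ in $V$ is \emph{forbidden at $\rho$} if
\begin{quote}
$x$ is $\omega$-closed, $\ot(x)$ is an uncountable regular cardinal below $\eta$, $x\cap\eta$ is an ordinal below $\eta$, and $\langle x\cap\eta,t^x\rangle\notin A$.
\end{quote}
A function $q$ \emph{fills} $x$ if $x\subseteq\dom(q)$ and $q''y=x$ for every unbounded $y\subseteq x$ in $V$.

For $\rho\in\dom(a)$ and $\ell<\rho$, consider a sequence $q:\ell\to\rho$ in an extension of $V$. If $\rho$ is a marker, $q$ is \emph{legal at $\rho$} if it fills no forbidden set. If $\rho$ is an obstruction, $q$ is \emph{legal at $\rho$} if $\{\beta:q(\beta)\ne0\}$ is bounded below every $V$-inaccessible cardinal $\le\ell$. In both cases, a legal sequence stays legal when it is shortened, padded with zeros, or lengthened by one arbitrary value.

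We iterate along a well-founded partial ordering. Let $D(\rho)$ be $\dom(a)\cap\rho$ with the obstructions which shadow $\rho$ removed. Since a shadow is an interval beginning at its obstruction, $\rho'\in D(\rho)$ implies $D(\rho')\subseteq D(\rho)$. Call $D\subseteq\dom(a)$ \emph{closed} if $D(\rho)\subseteq D$ for all $\rho\in D$. We define $P_D$ for closed $D$ by recursion. A \emph{term at $\rho$} is a nice $P_{D(\rho)}$-name which, for some ordinal $\ell<\rho$, is forced by every condition to be a legal sequence of length $\ell$. A condition in $P_D$ is a function $p$ on an Easton subset of $D$ such that each $p(\rho)$ is a term at $\rho$. We put $p'\ge p$ if $\dom(p')\supseteq\dom(p)$ and
\[
p'\rest D(\rho)\Vdash p(\rho)\subseteq p'(\rho)\qquad\text{for all }\rho\in\dom(p).
\]
Let $P=P_{\dom(a)}$ and $P_\gamma=P_{\dom(a)\cap\gamma}$. Each $P_D$ is a complete subordering of $P$: if $r\in P_D$ extends $p\rest D$, then $r$ together with the rest of $p$ extends both $r$ and $p$.

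If $G\subseteq P$ is generic, let $G_\gamma=G\cap P_\gamma$, and let $f_\rho:\rho\to\rho$ be the union of the sequences which $G$ provides at $\rho$. Then
\begin{equation}
p\in G\iff p(\rho)^G\subseteq f_\rho\text{ for all }\rho\in\dom(p).\tag{1}
\end{equation}
Indeed, a condition which forces the right side, and whose terms are at least as long as those of $p$, extends $p$.

Let $T^\gamma$ be the class of conditions whose domains are disjoint from $\gamma$, ordered termwise. That is, $u'\ge u$ in $T^\gamma$ if $\dom(u')\supseteq\dom(u)$ and every condition forces $u(\rho)\subseteq u'(\rho)$ for $\rho\in\dom(u)$. The map $\langle p,u\rangle\mapsto p\cup u$ is a projection from $P_\gamma\times T^\gamma$ onto $P$. To see this, let $r\ge p\cup u$. For $\rho\in\dom(r)\setminus\gamma$, let $u'(\rho)$ denote $r(\rho)$ if this extends $u(\rho)$ or $u(\rho)$ is undefined, and otherwise denote $u(\rho)$ padded to the length of $r(\rho)$. Then $u'\ge u$ in $T^\gamma$, and $(r\rest\gamma)\cup u'\ge r$ by induction on coordinates.

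Lemmas 1--3 hold for every scheme.

\begin{lemma}
If $\nu>\omega$ is regular and is not an obstruction, then $T^\nu$ is $\prec\nu$-strategically closed.
\end{lemma}

\pf{1} At each coordinate $\rho$ used so far, player II takes the union of the previous sequences and appends a zero. If $\rho>\nu$, she also pads to a length above $\nu$. The domains remain Easton sets.

Consider the union $q$ at coordinate $\rho$ at a limit stage $i<\nu$. Its length $\ell<\rho$ has cofinality $\cof(i)$, and its proper initial segments are legal. If $\rho$ is an obstruction, then $\cof(\ell)<\nu<\ell$, so $q$ is legal. If $\rho$ is a marker, we need only consider a forbidden $x$ with $\sup(x)=\ell$. Then $\cof(i)>\omega$. The lengths of the unions at earlier limit stages form a club in $\ell$ which lies in $V$ and on which $q$ vanishes. This club meets $x$ in an unbounded set, so $q$ does not fill $x$.
\done{Lemma 1}

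As a projection of $T^{\omega_2}$, $P$ is $\prec\omega_2$-strategically closed. So Fact 4 applies to each extension $V_0\subseteq V[G_\gamma]$.

For regular $\nu$ and dense open $E\subseteq P$, say that $u\in T^{\nu^+}$ \emph{reduces} $E$ if $\{p\in P_{\nu^+}:p\cup u\in E\}$ is dense. Every extension of $u$ in $T^{\nu^+}$ then reduces $E$.

\begin{lemma}
Let $\nu$ be regular.
\begin{itemize}
\item[\rm(a)] $|P_\nu|\le\nu$, and $P_{\nu^+}$ is $\nu^+$-c.c.
\item[\rm(b)] Given $\nu$ many dense open subclasses of $P$, every $u\in T^{\nu^+}$ has an extension in $T^{\nu^+}$ which reduces them all.
\item[\rm(c)] $P$ preserves ZFC, cofinalities, and GCH. For each cardinal $\lambda$, every subset of $\lambda$ in $V[G]$ lies in $V[G_{\lambda^+}]$.
\end{itemize}
\end{lemma}

\pf{2} If $|P_\rho|\le\rho$, there are at most $\rho^+$ terms at $\rho$. Hence $|P_\nu|\le\nu$ follows by induction, using GCH at successor cardinals and Easton support at inaccessible cardinals.

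Suppose $P_{\nu^+}$ is $\nu^+$-c.c. Given $E$ and $u$, we build an antichain of conditions $p_i\in P_{\nu^+}$ and an increasing sequence of $u_i\ge u$, following the strategy of Lemma 1, with $p_i\cup u_i\in E$. The projection lets us continue until the antichain is maximal. This happens before stage $\nu^+$, and player II's next move reduces $E$. Another use of Lemma 1 gives (b). Thus $G$ contains a condition whose part above $\nu$ reduces any $\nu$ given dense open classes. It follows that
\begin{quote}
$(2)_\nu$\quad every $\nu$-sequence of ordinals in $V[G]$ lies in $V[G_{\nu^+}]$, and for cardinals $\theta>\nu$ there are at most $(\theta^\nu)^V$ such sequences from $\theta$.
\end{quote}

We now prove the chain condition by induction on $\nu$, for all schemes at once. By $(2)_{\nu'}$ for regular $\nu'<\nu$, there are in $V[G_\nu]$ at most $\nu$ sequences from $\nu$ of length less than $\nu$. (A sequence of singular length is coded by a cofinal sequence of its initial segments.) Among $\nu^+$ conditions in $P_{\nu^+}$, there are $\nu^+$ with the same restriction $p$ to $\nu$. We may assume they all have a term at $\nu$. Some extension of $p$ in $P_\nu$ forces two of these terms to be equal, so the corresponding conditions are compatible.

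Part (c) is now Easton's argument. When $P$ is a proper class, (b) gives pretameness and $(2)_\nu$ gives the power set axiom. The chain condition and $(2)_\nu$ show that no regular cardinal above $\nu$ acquires cofinality $\nu$. The bound in $(2)_\nu$ gives $2^\nu=\nu^+$ for regular $\nu$, and then $2^\lambda=\lambda^{\cof(\lambda)}=\lambda^+$ for singular $\lambda$. For regular $\lambda$, the last assertion follows from $(2)_\lambda$. For singular $\lambda$, a subset of $\lambda$ is given by a $\cof(\lambda)$-sequence of bounded subsets. These all lie in $V[G_{\lambda^+}]$, so the sequence does too, by $(2)_{\cof(\lambda)}$.
\done{Lemma 2}

\begin{lemma}
If $\zeta$ is Mahlo in $V$, then $P_\zeta$ is $\zeta$-c.c., and $\zeta$ is Mahlo in $V[G]$ iff $\zeta$ is not an obstruction.
\end{lemma}

\pf{3} The chain condition comes from the usual $\Delta$-system argument for Easton supports, since conditions which agree on their common domain are compatible. By Lemma 2, $V$ and $V[G]$ have the same inaccessible cardinals, and we may assume $\dom(a)\subseteq\zeta^+$.

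If $\zeta$ is an obstruction, the limit points of $\{\beta:f_\zeta(\beta)\ne0\}$ form a club in $\zeta$ containing no inaccessible cardinal. Otherwise, $T^\zeta$ is $\prec\zeta$-strategically closed. It therefore adds no bounded subsets of $\zeta$ and preserves stationary subsets of $\zeta$. In its extension, $\zeta$ is Mahlo and $P_\zeta$ is still $\zeta$-c.c. So the inaccessible cardinals below $\zeta$ remain stationary after forcing with $P_\zeta\times T^\zeta$, and hence after forcing with $P$.
\done{Lemma 3}

The next two lemmas supply the data from which our scheme is built.

\begin{lemma}
There is a class function $L$ with the following property. For $\kappa\in K$, regular $\nu\ge\kappa$, and $z\in H_{\nu^+}$, some normal fine measure on $P_\kappa(\nu)$ has an ultrapower $j$ with $j(L)(\kappa)=z$ and $\kappa\notin j(K)$.
\end{lemma}

\pf{4} This is Laver's argument. Let $\xi$ be inaccessible, and suppose $L\rest\xi$ is defined. Call $\langle\nu,z\rangle$ a \emph{failure at $\xi$} if $\nu\ge\xi$ is regular, $z\in H_{\nu^+}$, and no ultrapower $j$ by a normal fine measure on $P_\xi(\nu)$ has $j(L\rest\xi)(\xi)=z$ and $\xi\notin j(K\cap\xi)$. If there is a failure, choose one with $\nu$ least and put $L(\xi)=z$. In all other cases put $L(\xi)=\emptyset$. For $\kappa\in K$, we have $L''\kappa\subseteq V_\kappa$, since $V_\kappa\prec_{\Sigma_2}V$.

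Suppose there is a failure at $\kappa\in K$, with $\nu$ least. Take a $\nu^{++}$ supercompactness ultrapower $j:V\to M$ with $j(\kappa)$ minimal, so that $\kappa\notin j(K)$. Then $M$ and $V$ agree on the failures at $\kappa$ with first coordinate at most $\nu$. Hence $\langle\nu,z\rangle$ is a failure for $z=j(L)(\kappa)$. Let $j_0$ be the ultrapower by the measure on $P_\kappa(\nu)$ derived from $j$. The factor map fixes $H_{\nu^+}$ pointwise, so $j_0(L)(\kappa)=z$ and $\kappa\notin j_0(K)$, a contradiction.
\done{Lemma 4}

Call $\eta\in K$ a \emph{leader} if $F(\eta)<\infty$ and $\eta$ is the least member of $K$ with this value.

\begin{lemma}
There are pairwise disjoint sets $C_\eta$, one for each leader $\eta$, as follows. If $F(\eta)$ is regular, then $C_\eta=\{F(\eta)\}$. If $F(\eta)$ is singular, then $C_\eta$ is a cofinal subset of $F(\eta)$ consisting of successors of regular cardinals, and $\min(C_\eta)>\max(\eta,\ot(C_\eta))$.
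\end{lemma}

\pf{5} For any $\gamma$, (F2) shows that $F$ is strictly decreasing on the leaders $\eta$ with $\eta\le\gamma<F(\eta)$. So there are only finitely many of these. In particular, each interval $(\aleph_\delta,\aleph_{\delta+\omega})$ contains only finitely many values of $F$.

For a leader $\eta$, let $n(\eta)$ be the number of leaders $\eta'$ with $\eta'<\eta<F(\eta')$. By (F2), if $\eta<\eta'$ are leaders and $\eta'<F(\eta)$, then $n(\eta)<n(\eta')$. Partition $\omega\setminus2$ into infinite sets $I_n$. For singular $F(\eta)$, the cardinals $\aleph_{\delta+m}$ with $\delta$ a limit and $m\in I_{n(\eta)}$ which are not values of $F$ are cofinal in $F(\eta)$. Let $C_\eta$ be a cofinal set of them, of order type $\cof(F(\eta))$, lying above $\eta$ and $\cof(F(\eta))$.
\done{Lemma 5}

Let $C=\bigcup_\eta C_\eta$. For $\rho\in C_\eta$, let $t_\rho=\langle\ot(C_\eta),C_\eta\cap(\rho+1)\rangle$. Thus $\{t_\rho:\rho\in C_\eta\}$ is complete. Note that $C\cap K=\emptyset$, and that $C_\eta\cap\kappa$ is bounded in $\kappa$ for each $\kappa\in K$.

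We now define \emph{blocks} by recursion on $\xi$, together with a class $W$. Suppose that $\xi\notin K$ is inaccessible, that $\mu=\min(K\setminus\xi)$ exists, and that $L(\xi)=\langle\nu,b\rangle$. Then $b$ is the \emph{block at $\xi$}, with \emph{range} $[\xi,\nu]$, provided the following hold.
\begin{itemize}
\item[(B1)] $\xi\le\nu<\mu$, $[\xi,\mu]\cap C=\emptyset$, and $\xi$ is not in the range of an earlier block. Also, $b$ is a scheme whose domain and shadows are contained in $[\xi,\nu]$.
\item[(B2)] If a marker of $b$ has label $\eta<\xi$, then $\eta\in K$, and its set of exceptions is $W\cap V_\eta$.
\item[(B3)] For each $\eta\le\xi$, the exposed markers of $b$ with label $\eta$ are successors of regular cardinals, their tags form an incomplete set, and each of their tags $\langle\tau,s\rangle$ has $s\cap\xi\subseteq C$.
\end{itemize}
The class $W$ consists of the pairs $\langle\xi,t\rangle$, with $\xi$ an ordinal, such that either
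\begin{itemize}
\item[(W1)] $t$ is a tag at a cardinal which is shadowed in some block, or
\item[(W2)] there is a block at $\xi$, and it has an exposed marker with label $\xi$ and tag $t$.
\end{itemize}
For $\eta\in K$, the set $W\cap V_\eta$ depends only on the blocks below $\eta$, so (B2) is not circular.

From now on, $a$ is the union of the blocks, together with the markers
\[
a(\rho)=\langle\eta,t_\rho,W\cap V_\eta\rangle\qquad(\rho\in C_\eta).
\]
The ranges are pairwise disjoint and miss $C\cup K$. So $a$ is a scheme, $\dom(a)\cap K=\emptyset$, and no shadow contains a member of $C\cup K$. Let $G$ be generic for the resulting $P$. We show that $V[G]$ is the required model.

The idea is as follows. Suppose a leader $\eta$ is $F(\eta)$ supercompact in $V[G]$. The markers on $C_\eta$ then compel the ultrapower either to shadow one of them, which would destroy a Mahlo cardinal, or to put a complete set of tags in its block at $\eta$, which (B3) prohibits. Below $F(\eta)$ only an incomplete set of tags is needed, so embeddings lift. For strong compactness we shadow the whole block by an obstruction at the critical point, and then move that obstruction by a second embedding.

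For Lemmas 6--9, fix $\kappa\in K$ and a cardinal $\lambda\ge\kappa$, and let $\nu=\lambda^+$. Let $b_0$ be $a\rest(\kappa,\nu)$, with each shadow $(\zeta,e]$ shortened to $(\zeta,\min(e,\nu)]$. Let $b_1$ be $b_0$ together with an obstruction at $\kappa$ whose shadow is $(\kappa,\nu]$. Both are schemes in $H_{\nu^+}$.

\begin{lemma}
Suppose that $b=b_1$, or that $b=b_0$ and $\lambda<F(\kappa)$. There is an ultrapower $j:V\to M$ by a normal fine measure on $P_\kappa(\nu)$ such that in $M$, $b$ is the block at $\kappa$, with range $[\kappa,\nu]$. There is also a normal measure $U$ on $\kappa$ with $\dom(a)\cap\kappa\notin U$.
\end{lemma}

\pf{6} Choose $j$ with $j(L)(\kappa)=\langle\nu,b\rangle$ and $\kappa\notin j(K)$. Since $H_{\nu^+}\subseteq M$, $b$ is a scheme in $M$, and $\kappa$ is $\nu'$ supercompact in $M$ for all regular $\nu'\in[\kappa,\nu)$. Let $\mu=\min(j(K)\setminus\kappa)\le j(\kappa)$. By Fact 1 in $M$, $\mu>\nu$.

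For a leader $\eta<\kappa$, the set $j(C_\eta)$ misses $[\kappa,j(\kappa)]$, because $C_\eta\cap(\kappa+1)$ is bounded in $\kappa$. The other leaders of $M$ are at least $\mu$. Hence $j(C)\cap[\kappa,\mu]=\emptyset$. Ranges which begin below $\kappa$ end below $\kappa$. This proves (B1). Each marker of $b$ lies in $C$ or in a block at some $\xi>\kappa$, and $j(W)\cap V_\kappa=W\cap V_\kappa$. This proves (B2).

Condition (B3) is vacuous for $b_1$. So let $b=b_0$ and $\lambda<F(\kappa)$, and fix $\eta\le\kappa$. A marker of $b_0$ is exposed in $b_0$ iff it is exposed in $a$. If $C_\eta$ is defined and meets $(\kappa,\nu)$, then by (F2),
\begin{equation}
F(\eta)\ge F(\kappa)>\lambda.\tag{3}
\end{equation}
In this case $F(\eta)$ is singular, and $C_\eta$ consists of successors of regular cardinals. The other exposed markers with label $\eta$ lie in blocks above $\kappa$, where (B3) holds. So only incompleteness remains to be checked.

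Suppose $Z$ witnesses completeness. Let $Y$ be the cofinal set of $\rho\in Z$ which are exposed markers of $b_0$ with label $\eta$ and tag $\langle\ot(Z),Z\cap(\rho+1)\rangle$. Assume first that some $\rho\in Y$ lies in a block, so that $\rho\notin C$. The tag of every larger member of $Y$ mentions $\rho$. Such a member cannot lie in $C$, and by (B3) it cannot lie in a later block. Thus a single block contains a final segment of $Y$, which contradicts (B3) for that block. Therefore $Y\subseteq C_\eta$. But then $Z$ is an initial segment of $C_\eta$ with the same order type. So $Z=C_\eta$ and $F(\eta)=\sup(Z)\le\lambda$, contrary to (3).

For the last assertion, use Lemma 4 to find a normal measure $U$ on $\kappa$ with $j_U(L)(\kappa)=\emptyset$. Then $\kappa$ is in no range of its ultrapower, and $\kappa\notin j_U(C)$ as above.
\done{Lemma 6}

Fix $b$ and $j$ as in Lemma 6. Let $P^*=j(P_\nu)$, which is the forcing given in $M$ by the scheme $j(a\rest\nu)$. Let $T^*$ be the ordering $T^{\nu^+}$ for this scheme, computed in $M$. We have $j(a)\rest\nu^+=(a\rest\kappa)\cup b$. If $b=b_0$, then $P^*_{\nu^+}=P_\nu$. If $b=b_1$, then $P^*_{\nu^+}$ has the one additional coordinate $\kappa$, which belongs to no $D(\rho)$ with $\rho<\nu$. In both cases $\dom(a)\cap\nu$ is closed for $j(a)$, and the corresponding complete subordering of $P^*$ is $P_\nu$. Also $j\rest P_\nu\in M$, since $|P_\nu|\le\nu$.

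\begin{lemma}
There is $u^*\in T^*$ such that for every $p\in P_\nu$, the condition $p\cup u^*$ forces over $M$ that $j(p)$ is in the generic filter for $P^*$.
\end{lemma}

\pf{7} Let $X=\bigcup\{\dom(j(p)):p\in P_\nu\}\setminus\kappa$. In $M$, $X$ is a union of at most $\nu$ Easton sets lying above $j(\kappa)>\nu$, so it is an Easton set. No shadow of $j(a)$ contains $j(\kappa)$, so $\dom(a)\cap\nu\subseteq D(\pi)$ for all $\pi\in X$.

For $\pi\in X$, let $R_\pi$ be the set of all $j(h)(\pi)$, where $h\in V$ is a function on an Easton subset of $\dom(a)\cap(\kappa,\nu)$, $h(\rho)<\rho$ for all $\rho$, and $\pi\in\dom(j(h))$. There are at most $\nu$ such functions. Hence $\langle R_\pi:\pi\in X\rangle\in M$, and $\alpha_\pi=\sup(R_\pi)<\pi$. Pointwise operations show that $R_\pi$ is $\omega$-closed and closed under successors. Constant functions show that $\kappa\cup\{j(\kappa)\}\subseteq R_\pi$. Thus
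\begin{equation}
\omega<\cof(\alpha_\pi)\le\nu<j(\kappa)<\alpha_\pi.\tag{4}
\end{equation}

For a generic $H\subseteq P^*$, write $G'=H\cap P_\nu$, which is $V$-generic, and put
\[
q_\pi=\bigcup\{j(p)(\pi)^H:p\in G'\text{ and }\pi\in\dom(j(p))\}.
\]
Let $u^*$ have domain $X$. Let $u^*(\pi)$ denote $q_\pi$ if this is a legal sequence of length $\alpha_\pi$, and the zero sequence of that length otherwise.

Assume $u^*\in H$. We show by induction on $\pi\in X$ that $q_\pi$ is a legal sequence of length $\alpha_\pi$. Since $j(p)\rest\kappa=p\rest\kappa$, the lemma will then follow from (1).

Fix $\pi$, and drop it from the notation $q_\pi,R_\pi,\alpha_\pi$. By the induction hypothesis and (1), $j(p)\rest D(\pi)\in H$ for all $p\in G'$. So the sequences whose union is $q$ form a chain. Their lengths lie in $R$, and are cofinal in $R$ by genericity. Thus $q$ has length $\alpha$, and its proper initial segments are legal. If $\pi$ is an obstruction, then $q$ is legal by (4).

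Suppose then that $\pi$ is a marker, with label $\eta^*$ and tag $t^*$. Suppose towards a contradiction that, in the sense of $M$, $q$ fills a set $x$ forbidden at $\pi$. Then $\sup(x)=\alpha$, so $\ot(x)=\cof(\alpha)\le\nu$. The set $y=x\cap R\in M$ is unbounded in $x$, so $x=q''y$.

We claim that $R\subseteq x$. Let $\gamma=j(h)(\pi)\in R$, and let $p\in P_\nu$ with $\pi\in\dom(j(p))$. Choose $\beta=j(h')(\pi)\in y$ above the length of $j(p)(\pi)$. Consider the $\rho$ in the common domain of $p,h,h'$ for which $h'(\rho)$ exceeds the length of $p(\rho)$. At each of them, pad $p(\rho)$ to length $h'(\rho)$ and append $h(\rho)$. For the resulting $p'\ge p$, the term $j(p')(\pi)$ is forced to take the value $\gamma$ at $\beta$. Since $y\in V$ and $G'$ is $V$-generic, $\gamma\in q''y$. This proves the claim.

Now $x\cap\eta^*$ is an ordinal which is below $\eta^*$ and at most $\nu$, while $\kappa\cup\{j(\kappa)\}\subseteq x$. Therefore $\kappa<\eta^*\le j(\kappa)$. By (B2) and elementarity, the set of exceptions at $\pi$ is $j(W)\cap V_{\eta^*}$. We obtain a contradiction by showing that
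\begin{equation}
\langle x\cap\eta^*,(t^*)^x\rangle\in j(W).\tag{5}
\end{equation}

\emph{Case 1: $\pi=j(\rho)$ for some $\rho$.} Then $\rho$ is a marker of $b$, say with tag $t$. Its label must be $\kappa$, and $R=j''\rho$. Let $\beta<\rho$. For some $p\in G'$ and $\gamma<\rho$, the condition $p\rest D(\rho)$ forces $p(\rho)(\beta)=\gamma$. Since $j(p)\rest D(\pi)\in H$, we get $q(j(\beta))=j(\gamma)$. Hence $x=q''y\subseteq R$, so $x=j''\rho$. The pair in (5) is thus $\langle\kappa,t\rangle$. It is in $j(W)$ by (W1) if $\rho$ is shadowed in $b$, and by (W2) if $\rho$ is exposed in $b$.

\emph{Case 2: $\pi$ is not in the range of $j$.} Let $\sigma\le\lambda$ be least with $\pi<j(\sigma)$. We use ``almost all'' in the sense of the ultrafilter $\{z\subseteq\sigma:\pi\in j(z)\}$. This ultrafilter contains every final segment of $\sigma$, and it contains an Easton set $z\subseteq\dom(a)\cap(\kappa,\sigma)$. So $\sigma$ is a singular cardinal, and $|R|\le2^\sigma=\sigma^+$.

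Call a function $w$ on $z$ \emph{large} if each $w(\rho)\le\rho$ is regular and, for every $\gamma<\sigma$, $w(\rho)>\gamma$ for almost all $\rho$. For large $w$, the order type of $R\cap j(w)(\pi)$ has cofinality $\sigma^+$. Indeed, $\gamma<\sigma$ many of its members can be represented by functions $h_i<w$ on $z$. The function $\sup_{i<\gamma}(h_i+1)$ is below $w$ almost everywhere, so it represents a larger member. The cofinality is therefore at least $\sigma$, and $\sigma$ is singular.

Taking $w(\rho)=\rho$, we see that $\ot(x)=\cof(\alpha)=\sigma^+$. It follows that no large $w$ has $w(\rho)<\rho$ almost everywhere. Otherwise $j(w)(\pi)\in R\subseteq x$ would have $\sigma^+$ predecessors in $x$.

Almost all $\rho$ are markers of $b$ with label at most $\kappa$. If almost all were exposed in $b$, then by (B3) the cardinal predecessor of $\rho$ would define a large function, which is impossible. So almost every $\rho$ is shadowed by some obstruction $w(\rho)$ of $b$. This $w$ is not large, so for some $\gamma<\sigma$ we have $w(\rho)\le\gamma<\rho$ almost everywhere. The shadows of these obstructions all contain $\gamma+1$, so they are nested. The one with least left endpoint contains the others. Its right endpoint is regular and at least $\sigma$, so this shadow contains $\sigma^+$. Since $(t^*)^x$ is a tag at $\sigma^+$, (5) holds by (W1).
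\done{Lemma 7}

In $V$, there are at most $|j(\nu^+)|=\nu^+$ dense open subsets of $P^*$ which lie in $M$. By Lemma 1 in $M$ and the closure of $M$ under $\nu$-sequences, $T^*$ is $\prec\nu^+$-strategically closed in $V$. Using Lemma 2(b) in $M$, we can therefore build in $V$ an increasing sequence $\langle u_i:i<\nu^+\rangle$ in $T^*$, starting with $u^*$, such that each of these dense sets is reduced by some $u_i$.

\begin{lemma}
In $V[G]$, $d(\kappa)\ge F(\kappa)$.
\end{lemma}

\pf{8} Let $\kappa\le\lambda<F(\kappa)$. If $\cof(\lambda)<\kappa$, then $\lambda^+<F(\kappa)$ by (F1), so we may assume $\cof(\lambda)\ge\kappa$. Use $b=b_0$. The conditions $p\cup u_i$, for $p\in G_\nu$ and $i<\nu^+$, generate an $M$-generic filter $H\subseteq P^*$. By Lemma 7, $j''G_\nu\subseteq H$. So $j$ lifts in $V[G_\nu]$, and $j''\lambda$ induces a normal fine measure on $P_\kappa(\lambda)$ there. Since $|P_\kappa(\lambda)|=\lambda$, Lemma 2(c) shows that this is still a normal fine measure in $V[G]$.
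\done{Lemma 8}

\begin{lemma}
In $V[G]$, $\kappa$ is strongly compact.
\end{lemma}

\pf{9} Let $\lambda\ge\kappa$ be any regular cardinal, and use $b=b_1$. The measure $U$ of Lemma 6 is in $M$. Let $k:M\to N$ be the ultrapower by $U$. Working in $V[G_\nu]$, we build an $N$-generic filter for $k(P^*)$ in three steps.

First, $P_\kappa$ is $\kappa$-c.c., so $|P^*_{\kappa^+}|\le\kappa$. Counted in $V$, there are thus at most $|k(\kappa^+)|=\kappa^+$ dense open subsets of $k(P^*_{\kappa^+})$ in $N$. By the choice of $U$, $\kappa$ is not a coordinate of this forcing, so its part below $\kappa^+$ is $P_\kappa$. Also, $N$ is closed under $\kappa$-sequences. The construction preceding Lemma 8, with $\kappa$ in place of $\nu$, gives an increasing $\kappa^+$-sequence reducing all of these dense sets. Together with $G_\kappa$, it generates an $N$-generic $H_0\subseteq k(P^*_{\kappa^+})$.

Second, let $H_1\subseteq k(P^*_{\nu^+})$ be generated by the conditions
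\[
r\cup k(p\rest(\kappa,\nu))\qquad(r\in H_0,\ p\in G_\nu).
\]
Since $k(p\rest\kappa)=p\rest\kappa\in H_0$ for $p\in G_\nu$, this family is directed and $k''G_\nu\subseteq H_1$. Let $E\in N$ be dense open in $k(P^*_{\nu^+})$, represented by a sequence $\langle E_\beta:\beta<\kappa\rangle$ of dense open subsets of $P^*_{\nu^+}$. The schemes $a\rest\nu$ and $(a\rest\kappa)\cup b_1$ have the same ordering $T^{\kappa^+}$. So by Lemma 2(b) and genericity, there is $p\in G_\nu$ such that $p\rest(\kappa,\nu)$ reduces every $E_\beta$. Then $k(p\rest(\kappa,\nu))$ reduces $E$, and so $H_1$ meets $E$.

Third, let $H\subseteq k(P^*)$ be generated by the conditions $r\cup k(u_i)$, for $r\in H_1$ and $i<\nu^+$. A dense open subset of $k(P^*)$ in $N$ is represented by $\kappa$ many dense open subsets of $P^*$ in $M$. A single $u_i$ reduces all of them, so $k(u_i)$ reduces the given set. Hence $H$ is $N$-generic.

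For $p\in G_\nu$ we have $k(p)\cup k(u^*)\in H$. By Lemma 7 and the elementarity of $k$, $k(j(p))\in H$. So $k\circ j$ lifts in $V[G_\nu]$. The set $k(j''\lambda)\in N$ contains $(k\circ j)''\lambda$ and has size $k(\lambda)<k(j(\kappa))$ in $N$. It induces a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$ in $V[G_\nu]$, which remains one in $V[G]$ by Lemma 2(c).
\done{Lemma 9}

\begin{lemma}
In $V[G]$, $d(\kappa)\le F(\kappa)$ for every $\kappa\in K$.
\end{lemma}

\pf{10} It suffices to treat leaders. For if $F(\kappa)=F(\eta)$ with $\eta<\kappa$ a leader, then $\eta$ is ${<}\kappa$ supercompact by Lemma 8, and so $d(\kappa)\le d(\eta)$ by Fact 1.

Let $\eta$ be a leader, let $\theta=F(\eta)$, and suppose $\eta$ is $\theta$ supercompact in $V[G]$. A witnessing measure lies in $V[G_\delta]$ for some large $\delta$. Let $j:V[G_\delta]\to N$ be its ultrapower. By Fact 4, $M_0=j(V_0)$ is $V_0\cap N$. So $M=j(V)=M_0[c]$ is contained in $V$, has the same subsets of $\theta$ as $V$, and contains $j''\theta$. Fix $\rho\in C_\eta$.

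We first show that $\rho$ is not shadowed in $j(a)$. Suppose it is shadowed by $\zeta<\rho$. In $M$, $\zeta$ is $\nu$ supercompact for all regular $\nu\in[\zeta,\rho)$. The same is true in $V$, since $\rho\le\theta$. In particular, $\zeta$ is Mahlo in $V$. By Lemma 3 and elementarity, $\zeta$ is not Mahlo in $N$, and hence it is not Mahlo in $V[G]$. By Lemma 3 again, $\zeta$ is an obstruction of $a$. Say it lies in the block at $\xi$, and let $\mu=\min(K\setminus\xi)$. Then $\xi\le\zeta<\mu$, and $\mu<\rho$ because $[\xi,\mu]\cap C=\emptyset$. By Fact 1, $\zeta$ is supercompact in $V$. This contradicts the choice of $\mu$.

By genericity, $f_\rho''y=\rho$ for every unbounded $y\subseteq\rho$ in $V$. Let $x=j''\rho$, which is a bounded subset of $j(\rho)$. Every unbounded subset of $x$ in $M$ is $j''y$ for such a $y$. So the legal sequence $j(f_\rho)\rest\sup(x)$ fills $x$ in the sense of $M$, and $x$ is not forbidden at $j(\rho)$. But $x$ is $\omega$-closed, $\ot(x)=\rho<j(\eta)$, $x\cap j(\eta)=\eta$, and $j(t_\rho)^x=t_\rho$. Therefore $\langle\eta,t_\rho\rangle\in j(W)$.

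Since $\rho$ is not shadowed in $j(a)$, this pair satisfies (W2) in $M$. Thus $M$ has a block at $\eta$, and for every $\rho\in C_\eta$ this block has an exposed marker with label $\eta$ and tag $t_\rho$. As $C_\eta\in M$, these tags form a complete set in $M$. This contradicts (B3).
\done{Lemma 10}

By Lemmas 2 and 8--10, $V[G]$ satisfies GCH, has the same cofinalities as $V_0$, and realizes $F$ with every member of $K$ strongly compact. Every ultrafilter in $V[G]$ lies in some $V[G_\delta]$, so by Fact 4 there are no new measurable or supercompact cardinals. Fact 4 also shows that if $\kappa>\omega$ and $\mathcal U\in V[G]$ is a uniform $\kappa$-complete ultrafilter on a regular cardinal, then $\mathcal U\cap V_0\in V_0$. By Fact 3, there are no new strongly compact cardinals.
\done{Theorem 1}

\section{The Proof of Theorem 2}

Assume (b), and let $\alpha<\beta<g(\alpha)$. Then $\kappa_\alpha$ is $\kappa_\beta$ supercompact. If $\beta\le\gamma<g(\beta)$, Fact 1 shows that $\kappa_\alpha$ is $\kappa_\gamma$ supercompact, so $\gamma<g(\alpha)$. This proves (a).

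Assume (a). By Fact 5, we may suppose that GCH holds and that the strongly compact cardinals are exactly the supercompact cardinals, since the latter have no measurable limit point. Enumerate them as $\langle\kappa_\alpha:\alpha\in{\rm Ord}\rangle$. Put $F(\kappa_\alpha)=\infty$ if $g(\alpha)=\infty$, and otherwise put
\[
F(\kappa_\alpha)=\Bigl(\sup_{\beta<g(\alpha)}\kappa_\beta\Bigr)^{++}.
\]
Condition (F1) is clear. No $\kappa_\gamma$ is a limit of its predecessors, so each of $\kappa_\beta<F(\kappa_\alpha)$ and $\kappa_\beta\le F(\kappa_\alpha)$ is equivalent to $\beta<g(\alpha)$. Hence (F2) follows from (a). In the extension given by Theorem 1, the strongly compact cardinals are still exactly the $\kappa_\alpha$, and $d(\kappa_\alpha)=F(\kappa_\alpha)$. This gives (b).
\done{Theorem 2}

\section{Corollaries 2 and 3 and Concluding Remarks}

For Corollary 2, put $F(\kappa)=\lambda^+$, put $F(\mu)=\mu^+$ for $\mu\in K\cap(\kappa,\lambda]$, and put $F(\mu)=\infty$ for all other $\mu\in K$. For Corollary 3, cut off the universe at the least inaccessible limit of supercompact cardinals, if there is one, and apply Theorem 2 with $g(\alpha)=\alpha+\omega$.

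Suppose $V$ has been prepared as in Fact 5 and $K$ has no measurable limit point. Then $K$ is the class of strongly compact cardinals of the extension. In this case, which includes the setting of Theorem 2, Theorem 1 prescribes the degree of supercompactness of every strongly compact cardinal.

Two matters are not settled here. First, Theorem 1 controls the limit points of $K$ which belong to $K$. It says nothing about the measurable limit points of $K$ which are not supercompact in $V$. These may lose their measurability, and we do not prescribe $d$ at those which keep it. Second, each strongly compact cardinal that we control starts out supercompact. We do not know whether a proper class of strongly compact cardinals suffices for Theorem 2. When $g$ is constantly $\infty$, this is the proper class form of the equiconsistency problem for strong compactness and supercompactness.

\begin{thebibliography}{Ma76}

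\bibitem[A80]{A80} A. Apter, ``On the Least Strongly Compact Cardinal'', \emph{Israel J. Math.} 35, 1980, 225--233.

\bibitem[A95]{A95} A. Apter, ``On the First $n$ Strongly Compact Cardinals'', \emph{Proc. Amer. Math. Soc.} 123, 1995, 2229--2235.

\bibitem[A97]{A97} A. Apter, ``Patterns of Compact Cardinals'', \emph{Ann. Pure Appl. Logic} 89, 1997, 101--115.

\bibitem[A98]{A98} A. Apter, ``Laver Indestructibility and the Class of Compact Cardinals'', \emph{J. Symbolic Logic} 63, 1998, 149--157.

\bibitem[AC]{AC} A. Apter, J. Cummings, ``Identity Crises and Strong Compactness'', \emph{J. Symbolic Logic} 65, 2000, 1895--1910.

\bibitem[AG]{AG} A. Apter, M. Gitik, ``The Least Measurable Can Be Strongly Compact and Indestructible'', \emph{J. Symbolic Logic} 63, 1998, 1404--1412.

\bibitem[AH]{AH} A. Apter, J. D. Hamkins, ``Exactly Controlling the Non-Supercompact Strongly Compact Cardinals'', \emph{J. Symbolic Logic} 68, 2003, 669--688.

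\bibitem[C]{C} E. Carmody, ``Mitchell Rank for Supercompactness'', arXiv:2602.08852, 2026.

\bibitem[H]{H} J. D. Hamkins, ``Gap Forcing'', \emph{Israel J. Math.} 125, 2001, 237--252.

\bibitem[HS]{HS} J. D. Hamkins, S. Shelah, ``Superdestructibility: A Dual to Laver's Indestructibility'', \emph{J. Symbolic Logic} 63, 1998, 549--554.

\bibitem[Ke]{Ke} J. Ketonen, ``Strong Compactness and Other Cardinal Sins'', \emph{Ann. Math. Logic} 5, 1972, 47--76.

\bibitem[L]{L} R. Laver, ``Making the Supercompactness of $\kappa$ Indestructible under $\kappa$-Directed Closed Forcing'', \emph{Israel J. Math.} 29, 1978, 385--388.

\bibitem[LS]{LS} A. L\'evy, R. Solovay, ``Measurable Cardinals and the Continuum Hypothesis'', \emph{Israel J. Math.} 5, 1967, 234--248.

\bibitem[Ma71]{Ma71} M. Magidor, ``On the Role of Supercompact and Extendible Cardinals in Logic'', \emph{Israel J. Math.} 10, 1971, 147--157.

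\bibitem[Ma76]{Ma76} M. Magidor, ``How Large is the First Strongly Compact Cardinal?'', \emph{Ann. Math. Logic} 10, 1976, 33--57.

\bibitem[Me]{Me} T. Menas, ``On Strong Compactness and Supercompactness'', \emph{Ann. Math. Logic} 7, 1975, 327--359.

\bibitem[SRK]{SRK} R. Solovay, W. Reinhardt, A. Kanamori, ``Strong Axioms of Infinity and Elementary Embeddings'', \emph{Ann. Math. Logic} 13, 1978, 73--116.

\end{thebibliography}
\end{document}
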